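\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CPq}{\mathsf{CP}}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nmax}{\mathcal{N}_{\max}}

\title[K-equivalence of quantum projective spaces]{A short proof of the K-equivalence of\\ two quantum complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Andrea, Hajac, Maszczyk and Zieli\'nski proved that the Vaksman--Soibelman and the multipushout quantum complex projective spaces are K-equivalent, and that the line bundles over them yield a basis of $K_0$ and the classical ring structure. We give a short direct proof. One isomorphism of modules, valid over both spaces, defines a natural map from $\Z[x]/(x^{n+1})$ to $K_0$. This map is bijective on the multipushout side and surjective on the Vaksman--Soibelman side, and the theorem follows. The argument applies to every unital $U(1)$-equivariant *-homomorphism between the corresponding quantum spheres.
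\end{abstract}

\maketitle

\section{Introduction}
\noindent
Our main result, Theorem~\ref{main} together with Corollary~\ref{ring}, is a new proof of the comparison theorem of D'Andrea, Hajac, Maszczyk and Zieli\'nski \cite[Theorems~5.7 and~5.9, Corollaries~5.10 and~5.11]{DHMZ}. That theorem says that, for every $n$, an explicit *-homomorphism
\[
C(\CPq^n_q)\longrightarrow C(\CPq^n_H)
\]
from the Vaksman--Soibelman to the multipushout quantum complex projective space is an isomorphism in K-theory. It also says that, on both sides, the line bundles of degrees $0,\ldots,n$ freely generate $K_0$, and that $K_0$ has a ring structure in which the degrees of line bundles add.

The Tubular Neighbourhood Lemma of \cite{DHMZ} is another special case of Theorem~\ref{main}. Afterwards we give short proofs of two further results of that paper, neither of which we need for Theorem~\ref{main}: the K-equivalence of the spheres (Proposition~\ref{spheres}) and the cw-Waldhausen axioms (Theorem~\ref{wald}).

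\subsection{Motivation and strategy}
The proof in \cite{DHMZ} compares the two spaces cell by cell. It starts from pullback presentations of both families of spheres. A third pullback, relating quantum balls to polydiscs, is obtained from a uniqueness theorem and an irreducibility argument. One induction handles tubular neighbourhoods, and a second one runs through a commutative cube. To reach the line bundles, the proof then imports the freeness of both circle actions, a theorem on pushing forward associated modules, and the computation of the line bundles over~$\CPq^n_q$.

We compare both spaces with the ring $\Z[x]/(x^{n+1})$ instead. Each sphere algebra contains a chain of invariant projections $1=p_0\geq\cdots\geq p_{n+1}=0$ in which $p_j$ is equivalent to $p_j-p_{j+1}$ through a partial isometry of degree one. In K-theory, this says that $[p_j]$ is the $j$-th power of the Euler class~$x$ (Lemma~\ref{key}). It remains to see that these classes form a basis on one side (Lemma~\ref{heegaard}) and generate on the other (Lemma~\ref{graph}). None of the ingredients listed in the previous paragraph is used.

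\subsection{Background and state of the art}
The groups $K_*(C(\CPq^n_H))$ were computed by Hajac, Nest, Pask, Sims and Zieli\'nski~\cite{HNPSZ}. Lemma~\ref{heegaard} is a streamlined form of their computation that keeps track of generators: our first extension is theirs, and so is the idea of untwisting the diagonal action along a circle factor. Sheu \cite{Sheu} represented the line bundles over $\CPq^n_H$ by elementary projections using groupoids. As far as we know, the basis of $K_0$ formed by such projections is also due to him.

For $\CPq^n_q$, the basis of line bundles was found by D'Andrea and Landi \cite{DL}, and the Atiyah--Todd identity by Arici, Brain and Landi \cite{ABL}, in both cases by index pairings. D'Andrea \cite{DA} recovered these results from the AF core of a graph C*-algebra, which is also our starting point in Lemma~\ref{graph}. Shifting the degree of a module by a partial isometry is a standard device in graded K-theory, see Hazrat~\cite{Hazrat}.

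These works treat the two sides separately, and we assume none of their K-theory computations. The simplification here comes from Lemma~\ref{key}, which serves both sides at once. It yields the projectivity of the line bundles, the Atiyah--Todd identities and naturality in a few lines, and it leaves only surjectivity to be checked for~$\CPq^n_q$.

\subsection{Notation and conventions}\label{notation}
We fix $n\geq 0$. Tensor products are maximal, and a \emph{K-equivalence} is a *-homomorphism that is bijective on $K_0$ and $K_1$. If $\gamma$ is a continuous action of $U(1)$ on a C*-algebra $A$, we put
\[
A_k:=\{a\in A\mid \gamma_\lambda(a)=\lambda^ka\ \text{ for all }\lambda\in U(1)\},\qquad k\in\Z ,
\]
so that $A_0=A^{U(1)}$. Modules are left modules, and the $K_0$-class of a projection $p\in A_0$ is identified with that of $A_0p$.

Let $\T$ be the Toeplitz algebra, with generating isometry $s$ and action $\gamma_\lambda(s)=\lambda s$. The projection $\varepsilon:=1-ss^*$ generates the ideal $\K$ of compact operators, and $\T/\K=C(S^1)$. Tensor products carry the diagonal action. The \emph{Heegaard quantum sphere} \cite{HNPSZ} is given by
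\[
H:=C(\Sq^{2n+1}_H)=\T^{\otimes n+1}/\K^{\otimes n+1}.
\]
The images $s_0,\ldots,s_n\in H_1$ of the $n+1$ copies of $s$ are isometries satisfying $[s_i,s_j]=0=[s_i,s_j^*]$ for $i\neq j$, and $\prod_{i=0}^n(1-s_is_i^*)=0$.

As in \cite{HS,DHMZ}, the \emph{Vaksman--Soibelman sphere} $Q:=C(\Sq^{2n+1}_q)$ is the C*-algebra of the graph with vertices $v_0,\ldots,v_n$ and one edge $e_{ij}$ from $v_i$ to $v_j$ whenever $i\leq j$. Thus $Q$ is universal for mutually orthogonal projections $P_j\in Q_0$ and partial isometries $S_{ij}\in Q_1$ such that
\begin{equation}\label{CK}
S_{ij}^*S_{ij}=P_j,\qquad \sum_{j\geq i}S_{ij}S_{ij}^*=P_i .
\end{equation}
Its unit is $\sum_jP_j$. The quantum projective spaces and their line bundles are
\[
C(\CPq^n_q):=Q_0,\qquad L_k:=Q_k,\qquad C(\CPq^n_H):=H_0,\qquad \widetilde L_k:=H_k .
\]

Apart from the continuity of K-theory and the six-term exact sequence, the proof of Theorem~\ref{main} uses two textbook facts.
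\begin{itemize}
\item[(T)] For $j,l\geq0$, we have $K_1(\K^{\otimes j}\otimes\T^{\otimes l})=0$, and $K_0(\K^{\otimes j}\otimes\T^{\otimes l})\cong\Z$ is generated by $[\varepsilon^{\otimes j}\otimes 1]$. This follows from stability and from the fact that $b\mapsto b\otimes1$ is a K-equivalence $B\to B\otimes\T$ for every C*-algebra $B$ \cite{Cuntz}.
\item[(G)] The gauge-invariant subalgebra of the C*-algebra of a finite graph without sinks is the closure of an increasing union of finite-dimensional algebras~$F_\ell$. The algebra $F_\ell$ is spanned by the matrix units $S_\mu S_\nu^*$, where $\mu$ and $\nu$ are paths of length $\ell$ ending at the same vertex, and $S_\mu$ is the product of the generators along $\mu$ \cite[Section~2]{BPRS}.
\end{itemize}

Finally, we write
\[
R:=\Z[t,t^{-1}]/(x^{n+1}),\qquad x:=1-t .
\]
Since $1-x$ is invertible modulo $x^{n+1}$, we have $R=\Z[x]/(x^{n+1})$. Hence both $1,x,\ldots,x^n$ and $1,t,\ldots,t^n$ are $\Z$-bases of $R$.

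\section{Flags of projections and line bundles}
\noindent
In this section, we isolate the structure that the two spheres share and derive its consequences for line bundles.

\begin{df}
A \emph{flag} in a unital $U(1)$-C*-algebra $A$ is a chain of projections $1=p_0\geq p_1\geq\cdots\geq p_{n+1}=0$ in $A_0$, together with elements $w_0,\ldots,w_n\in A_1$ such that
\[
w_j^*w_j=p_j,\qquad w_jw_j^*=p_j-p_{j+1}.
\]
\end{df}

By \eqref{CK}, and because distinct $S_{ij}$ have orthogonal ranges, the algebra $Q$ has the flag
\begin{equation}\label{flagQ}
p_j:=\sum_{l\geq j}P_l,\qquad w_j:=\sum_{l\geq j}S_{jl}.
\end{equation}
The algebra $H$ has the flag
\begin{equation}\label{flagH}
p_j:=\prod_{i<j}(1-s_is_i^*),\qquad w_j:=s_jp_j ,
\end{equation}
because $s_j$ commutes with $p_j$ and $s_js_j^*p_j=p_j-p_{j+1}$. Tensoring with $1$ gives a flag in $H\otimes\T^{\otimes m}$, which we denote by the same symbols.

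With $p_j$ as in \eqref{flagH}, the comparison map of \cite{DHMZ} is
\begin{equation}\label{omega}
\omega_n\colon Q\longrightarrow H,\qquad P_j\longmapsto p_j-p_{j+1},\qquad S_{ij}\longmapsto s_i(p_j-p_{j+1}).
\end{equation}
It is well defined: the projections $p_j-p_{j+1}$ are mutually orthogonal, the first relation in \eqref{CK} is preserved because $s_i$ is an isometry, and the second one becomes $s_ip_is_i^*=p_i-p_{i+1}$. The map $\omega_n$ is unital and equivariant, and it sends \eqref{flagQ} to~\eqref{flagH}.

We will use the following observation twice. If $w\in A_\ell$ is a partial isometry, then right multiplications by $w$ and by $w^*$ are mutually inverse isomorphisms of $A_0$-modules
\begin{equation}\label{shift}
A_k\,ww^*\;\cong\;A_{k+\ell}\,w^*w .
\end{equation}

\begin{lemma}\label{key}
Let $A$ be a unital $U(1)$-C*-algebra with a flag.
\begin{enumerate}
\item Every $A_kp_j$ is a finitely generated projective $A_0$-module. The rule $t^k\mapsto[A_k]$ defines a group homomorphism $\Phi_A\colon R\to K_0(A_0)$, and
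\begin{equation}\label{euler}
\Phi_A(t^kx^j)=[A_kp_j]\qquad(k\in\Z,\ 0\leq j\leq n+1).
\end{equation}
In particular, $\Phi_A(x^j)=[p_j]$.
\item If $\psi\colon A\to B$ is a unital equivariant *-homomorphism, then $B$ has a flag and $(\psi|_{A_0})_*\circ\Phi_A=\Phi_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Splitting $p_j=w_jw_j^*+p_{j+1}$ and applying \eqref{shift} to $w_j$, we obtain
\begin{equation}\label{rec}
A_kp_j\;\cong\;A_{k+1}p_j\oplus A_kp_{j+1}\qquad(k\in\Z,\ 0\leq j\leq n).
\end{equation}
Consider the assertion that $A_kp_j$ is finitely generated projective for all~$j$. It holds for $k=0$. It passes from $k$ to $k+1$ because $A_{k+1}p_j$ is a direct summand of $A_kp_j$. It passes from $k+1$ to $k$ because iterating \eqref{rec} gives $A_kp_j\cong\bigoplus_{l\geq j}A_{k+1}p_l$.

Hence $t^k\mapsto[A_k]$ defines an additive map on $\Z[t,t^{-1}]$. Since $t^kx^{j+1}=t^kx^j-t^{k+1}x^j$, formula \eqref{euler} follows from \eqref{rec} by induction on $j$. For $j=n+1$, it shows that the map vanishes on the ideal $(x^{n+1})$, so it descends to~$R$.

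(2) The image of the flag of $A$ is a flag in $B$, and the definition of $\Phi_B$ does not depend on the choice of a flag. Therefore $(\psi|_{A_0})_*\Phi_A(x^j)=[\psi(p_j)]=\Phi_B(x^j)$, and the elements $x^j$ span~$R$.
\end{proof}

\section{K-equivalences of the two families of quantum spaces}
\noindent
We now examine the map $\Phi$ on each side and then compare the results.

\subsection{The multipushout side}
The case $m=0$ of the next lemma is the one needed for $\CPq^n_H$. The other cases require no extra work and cover the tubular neighbourhoods.

\begin{lemma}\label{heegaard}
Let $m\geq0$ and $A:=H\otimes\T^{\otimes m}$. Then $K_1(A_0)=0$ and $\Phi_A$ is bijective.
\end{lemma}

\begin{proof}
Consider the invariant ideals
\[
I_j:=\big(\K^{\otimes j}\otimes\T^{\otimes n+1-j+m}\big)\big/\big(\K^{\otimes n+1}\otimes\T^{\otimes m}\big),\qquad 0\leq j\leq n+1.
\]
They decrease from $I_0=A$ to $I_{n+1}=0$, and $p_j\in I_j$. For $j\leq n$, the quotient map $\T\to C(S^1)$ in the first Toeplitz factor of $I_j$ gives
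\[
I_j/I_{j+1}\cong C(S^1,D_j),\qquad D_j:=\K^{\otimes j}\otimes\T^{\otimes n-j+m},
\]
where $\lambda\in U(1)$ sends a function $f$ to $z\mapsto\gamma_\lambda(f(\lambda z))$. The invariant functions are exactly those of the form $z\mapsto\gamma_z^{-1}(d)$ with $d\in D_j$, so evaluation at $1$ identifies them with~$D_j$. Every invariant element has an invariant lift, obtained by averaging any lift. We thus have short exact sequences
\[
0\longrightarrow I_{j+1}^{U(1)}\longrightarrow I_j^{U(1)}\longrightarrow D_j\longrightarrow0,
\qquad p_j\longmapsto\varepsilon^{\otimes j}\otimes1 .
\]
By (T), $K_1(D_j)=0$ and $K_0(D_j)$ is freely generated by the image of $[p_j]$. Now the six-term sequence shows, by descending induction from $j=n+1$, that $K_1(I_j^{U(1)})=0$ and that $K_0(I_j^{U(1)})$ has the basis $[p_j],\ldots,[p_n]$. For $j=0$, this basis is the image under $\Phi_A$ of the basis $1,x,\ldots,x^n$ of~$R$.
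\end{proof}

\subsection{The Vaksman--Soibelman side}
Here a weaker statement is enough.

\begin{lemma}\label{graph}
We have $K_1(Q_0)=0$, and $\Phi_Q$ is surjective.
\end{lemma}

\begin{proof}
By (G) and the continuity of K-theory, $K_1(Q_0)=0$ and $K_0(Q_0)$ is generated by the classes $[S_\mu S_\mu^*]$. If $\mu$ has length $\ell$ and ends at $v_j$, then $S_\mu\in Q_\ell$ and $S_\mu^*S_\mu=P_j=p_j-p_{j+1}$. Hence, by \eqref{shift} and \eqref{euler},
\[
[S_\mu S_\mu^*]=[Q_\ell P_j]=[Q_\ell\, p_j]-[Q_\ell\, p_{j+1}]=\Phi_Q\big(t^\ell(x^j-x^{j+1})\big).\qedhere
\]
\end{proof}

\subsection{The K-equivalence and the ring structure}
The three lemmas combine as follows.

\begin{thm}\label{main}
Let each of $A$ and $B$ be one of the algebras $Q$ and $H\otimes\T^{\otimes m}$, $m\geq0$. Then $K_1(A_0)=0$, and
\[
\Phi_A\colon R\longrightarrow K_0(A_0),\qquad t^k\longmapsto[A_k],
\]
is an isomorphism of abelian groups. Every unital equivariant *-homomorphism $\psi\colon A\to B$ restricts to a K-equivalence $A_0\to B_0$ sending $[A_k]$ to $[B_k]$ for all $k\in\Z$. In particular,
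\[
(\omega_n)^{U(1)}\colon C(\CPq^n_q)\longrightarrow C(\CPq^n_H)
\]
is a K-equivalence, and it sends $[L_k]$ to $[\widetilde L_k]$.
\end{thm}

\begin{proof}
By Lemma~\ref{key}(2), $\Phi_H=(\omega_n|_{Q_0})_*\circ\Phi_Q$. As $\Phi_H$ is injective, so is $\Phi_Q$. Together with Lemmas~\ref{heegaard} and~\ref{graph}, this proves the first assertion. Applying Lemma~\ref{key}(2) again, we see that $\psi|_{A_0}$ induces the isomorphism $\Phi_B\circ\Phi_A^{-1}$ on $K_0$. Both $K_1$-groups vanish.
\end{proof}

Taking $\psi=\id\otimes1\colon H\otimes\T^{\otimes m}\to H\otimes\T^{\otimes m+1}$ gives the Tubular Neighbourhood Lemma \cite[Lemma~4.4]{DHMZ}.

For the comparison with the classical space, recall from \cite{AT,Adams} that there is a ring isomorphism $R\cong K^0(\C P^n)$ sending $t^k$ to the class of the $k$-th power $\mathcal L_k$ of the dual tautological line bundle.

\begin{cor}\label{ring}
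The classes $[L_0],\ldots,[L_n]$ freely generate $K_0(C(\CPq^n_q))$, and the classes $[\widetilde L_0],\ldots,[\widetilde L_n]$ freely generate $K_0(C(\CPq^n_H))$. These groups have unique ring structures such that
\[
[L_j][L_k]=[L_{j+k}],\qquad[\widetilde L_j][\widetilde L_k]=[\widetilde L_{j+k}]\qquad(j,k\in\Z).
\]
The assignments $[L_k]\mapsto[\widetilde L_k]$ and $[L_k]\mapsto[\mathcal L_k]$ define ring isomorphisms of $K_0(C(\CPq^n_q))$ onto $K_0(C(\CPq^n_H))$ and $K^0(\C P^n)$, respectively. The latter sends $[P_j]$ to $x^j-x^{j+1}$.
\end{cor}

\begin{proof}
Transport the basis $1,t,\ldots,t^n$ and the multiplication of $R$ along $\Phi_Q$ and $\Phi_H$. The products are unique because the line bundles generate the groups. Finally, $[P_j]=[p_j]-[p_{j+1}]=\Phi_Q(x^j-x^{j+1})$.
\end{proof}

\subsection{The spheres}
The flag also gives a quick proof of the statements about spheres in \cite[Corollaries~5.4 and~5.5]{DHMZ}. We use the fact that, for a finite graph without sinks and with vertex matrix $M$, the groups $K_0$ and $K_1$ of the graph C*-algebra are the cokernel and the kernel of $M^T-1$ over $\Z$ \cite[Chapter~7]{Raeburn}. For $Q$, this matrix sends the basis vector $\delta_j$ to $\delta_{j+1}+\cdots+\delta_n$, so $K_0(Q)\cong\Z\cong K_1(Q)$.

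\begin{prop}\label{spheres}
The map $\omega_n\colon Q\to H$ is a K-equivalence, and $K_1(H)\cong\Z$ is generated by the class of the unitary $U:=1-p_n+w_n$.
\end{prop}

\begin{proof}
Apply (T) to the six-term sequence of $0\to\K^{\otimes n+1}\to\T^{\otimes n+1}\to H\to0$. The index map $K_1(H)\to K_0(\K^{\otimes n+1})$ is injective. The unitary $U$ lifts to the isometry $W:=1+\varepsilon^{\otimes n}\otimes(s-1)$, and $1-WW^*=\varepsilon^{\otimes n+1}$. Hence the index map sends $[U]$ to a generator. It follows that $K_1(H)$ is freely generated by $[U]$, and $K_0(H)$ by $[1]$. Since $U$ is the image of the unitary $1-p_n+w_n\in Q$, the map $\omega_n$ induces a surjection $\Z\to\Z$ in each degree, and such a surjection is bijective.
\end{proof}

\section{The cw-Waldhausen axioms}
\noindent
This section is independent of the previous ones. Let $\Nmax$ be the class of C*-algebras $S$ such that $K_*(S\otimes D)=0$ whenever $K_*(D)=0$. By \cite[Theorem~2.7]{DHMZ}, the opposite of the category of unital C*-algebras is a cw-Waldhausen symmetric monoidal category, with cofibrations dual to surjections, weak equivalences dual to K-equivalences, and the distinguished subcategory given by $\Nmax$. We state this below with the arrows reversed. Arguing with kernels and mapping cones, in the manner of Uuye \cite[Section~1]{Uuye}, removes the need for the Mayer--Vietoris and K\"unneth sequences.

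\begin{thm}\label{wald}
The following hold for unital C*-algebras and unital *-homomorphisms. In {\rm(2)--(4)}, $P$ is the pullback of a diagram $A\to C\leftarrow B$ with $B\to C$ surjective.
\begin{enumerate}
\item Surjections and K-equivalences both contain the isomorphisms and are closed under composition. Surjections include the maps to $0$ and are stable under pullbacks and tensor products. K-equivalences have the two-out-of-three property and include every map between two algebras whose unit maps from $\C$ are K-equivalences.
\item The map $P\to B$ is a K-equivalence if and only if $A\to C$ is one.
\item A morphism between two such diagrams that consists of K-equivalences induces a K-equivalence of the pullbacks.
\item If $A,B,C\in\Nmax$, then $P\in\Nmax$.
\item The class $\Nmax$ contains $\C$ and is closed under tensor products. If $S\in\Nmax$ and $f$ is a K-equivalence, then $\id_S\otimes f$ and $f\otimes\id_S$ are K-equivalences.
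\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is immediate from the definitions. For (2)--(4), put $J:=\ker(B\to C)$. There is a morphism of short exact sequences
\[
\begin{array}{ccccccccc}
0&\longrightarrow&J&\longrightarrow&P&\longrightarrow&A&\longrightarrow&0\\
&&\|&&\downarrow&&\downarrow\\
0&\longrightarrow&J&\longrightarrow&B&\longrightarrow&C&\longrightarrow&0.
\end{array}
\]
By the Five Lemma, if two components of a morphism of short exact sequences are K-equivalences, then so is the third. This proves (2). For (3), apply the same principle first to the lower rows of the two diagrams, to compare the kernels, and then to the upper rows. For (4), let $K_*(D)=0$ and apply the exact functor $-\otimes D$. The lower row gives $K_*(J\otimes D)=0$, and then the upper row gives $K_*(P\otimes D)=0$.

The first sentence of (5) follows from $\C\otimes D=D$ and the associativity of $\otimes$. A map $f$ is a K-equivalence if and only if its mapping cone $C_f$ has zero K-theory. By exactness, $C_{\id_S\otimes f}\cong S\otimes C_f$, so the second sentence follows from the definition of $\Nmax$ and the symmetry of~$\otimes$.
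\end{proof}

\end{document}
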